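\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\bar{x}}
\newcommand{\y}{\bar{y}}
\newcommand{\z}{\bar{z}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bh}{\bar{h}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bw}{\bar{w}}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{axiom}[prop]{Axiom}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\title{A Short Proof of Henson and Rubel's Theorem for Zilber's Pseudoexponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Henson and Rubel showed in 1984 that a complex exponential polynomial which never vanishes is the exponential of an exponential polynomial. Shkop, and D'Aquino, Macintyre and Terzo, obtained the same statement for Zilber's field. We give a short proof of their theorem by solving the equation algebraically for its last exponential. The argument needs no factorization, no fiber dimension theorem and no structure theory of exponential polynomials, and it does not use Schanuel's conjecture.
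\end{abstract}

\section{Introduction}

Zilber's pseudoexponential field \cite{Zilber} is an algebraically closed field of characteristic $0$ with a surjective exponential map. It is conjectured to be isomorphic to the complex exponential field, so theorems of complex analysis about $\exp$ should have algebraic proofs from its axioms. One such theorem, proved over $\C$ by Henson and Rubel \cite{HR} with Nevanlinna theory, describes the exponential polynomials without zeros. We prove the following version, which applies in particular to Zilber's field.

\begin{theorem}\label{main}
Let $K$ be an algebraically closed E-field whose exponential map is onto $K^*$ and which satisfies Axiom~\ref{EC} below. If $p\in K[x_1,\dots,x_n]^E$ is not of the form $\exp(g)$ with $g\in K[x_1,\dots,x_n]^E$, then $p$ has a zero in $K^n$.
\end{theorem}

The theorem is due to Shkop \cite{Shkop} and, for Zilber's fields, also to D'Aquino, Macintyre and Terzo \cite{DMT}. Kirby \cite[Section 8]{Kirby} studies its conclusion further under the name Schanuel nullstellensatz. Our comparison is with the arXiv version of \cite{Shkop}; we have not had access to the full text of \cite{DMT}.

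Shkop attaches a variety to $p$ using the height filtration of the exponential polynomial ring. She makes it irreducible and free by alternately factoring $p$ and lowering its height, and then proves rotundity by bounding the dimensions of fibers. We instead solve for the last exponential in $p$ and take the variety whose generic point is this solution. Irreducibility and additive freeness then hold by definition, and a single induction suffices. Rotundity is proved by writing down the required number of algebraically independent elements.

Several ideas are retained from \cite{Shkop}: the plan of applying Axiom~\ref{EC} to a variety built from the subterms of $p$, the rescaling in Lemma~\ref{exists}, and the passage to a logarithm when freeness fails. The triangular shape of the equations is also used in her proof of rotundity. Our echelon argument is of the kind familiar from proofs of Schanuel's inequality in free exponential rings and fields (compare \cite{Macintyre,Kirby}).

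\begin{defn}
An \emph{E-field} is a field $K$ of characteristic $0$ with a homomorphism $\exp:(K,+)\to(K^*,\cdot)$. We write $K[\x]^E$ for the ring of exponential polynomials over $K$ in $\x=(x_1,\dots,x_n)$; see \cite{vdD}.
\end{defn}

We need only the defining properties of this ring. It is a $K$-algebra with an exponential map extending that of $K$, and it is generated from $K[\x]$ by the ring operations and $\exp$. Evaluation at a point of $K^n$ is a $K$-algebra homomorphism commuting with $\exp$.

Fix $K$ as in Theorem~\ref{main}. Each element of $K^*$ has infinitely many logarithms: if $\exp(c)=-1$, then $2c\Z$ is an infinite subgroup of the kernel. For $\bk\in\Z^m$ we write $\bk\cdot\z=\sum k_iz_i$ and $\y^{\bk}=\prod y_i^{k_i}$.

Let $G_m(K)=K^m\times(K^*)^m$. If $F$ is a field containing $K$ and $(\z,\bw)\in G_m(F)$, the \emph{locus} of $(\z,\bw)$ is the subvariety of $G_m(K)$ defined by all polynomial equations over $K$ that $(\z,\bw)$ satisfies. It is irreducible with coordinate ring $K[\z,\bw^{\pm1}]$, so its points correspond to the $K$-algebra homomorphisms $K[\z,\bw^{\pm1}]\to K$.

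Here is Zilber's closedness axiom in the form used in \cite{Shkop}. Freeness and rotundity are recalled in Sections~\ref{secfree} and~\ref{secrotund}.

\begin{axiom}\label{EC}
Every irreducible, free and rotund subvariety of $G_m(K)$ contains infinitely many points of the form $(\z,\exp(\z))$.
\end{axiom}

\noindent The proof has three steps.
\begin{enumerate}
\item We replace $p$ by a Laurent polynomial $P$, and define a variety $V$ by solving $P=0$ for the last variable.
\item If $V$ is not free, we find a zero by induction on the number of exponentials.
\item We show that $V$ is always rotund, and apply the axiom when $V$ is free.
\end{enumerate}

\section{Constructing $V$}

Let $y_1,y_2,\dots$ be indeterminates, and put
\[ L_0=K[\x],\qquad L_i=K[\x,y_1^{\pm1},\dots,y_i^{\pm1}]. \]
The units of $L_i$ are the monomials $c\,\y^{\bk}$ with $c\in K^*$ and $\bk\in\Z^i$.

\begin{defn}
A \emph{tower} is a sequence $\bt=(t_1,\dots,t_m)$ with $t_i\in L_{i-1}$, such that $\bk\cdot\bt\notin K$ for all nonzero $\bk\in\Z^m$. Its \emph{graph} is
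\[ \Gamma=\{(\ba,\bb)\in K^n\times(K^*)^m : b_i=\exp(t_i(\ba,\bb))\text{ for } i=1,\dots,m\}. \]
\end{defn}

These equations determine $b_1,\dots,b_m$ in turn, so $\Gamma$ has exactly one point above each $\ba\in K^n$. In particular, the zeros of an element of $L_{m-1}$ on $\Gamma$ correspond to its zeros on the graph of $(t_1,\dots,t_{m-1})$.

\begin{example}
For $p=\exp(\exp(x))+\exp(x/2)+x$, take the tower $(x/2,\,y_1^2)$. The values of $p$ are those of $P=y_2+y_1+x$ on $\Gamma$.
\end{example}

\begin{lemma}\label{exists}
For each $p\in K[\x]^E$ there are a tower $(t_1,\dots,t_m)$, an element $P\in L_m$, and $s_1,\dots,s_m\in K[\x]^E$, such that the substitution $\y\mapsto\exp(\bs)$ sends $\bt$ to $\bs$ and $P$ to $p$.
\end{lemma}

\begin{proof}
Consider lists $s_1,\dots,s_m$ in $K[\x]^E$ such that the rings
\[ S_i=K[\x,\exp(\pm s_1),\dots,\exp(\pm s_i)] \]
satisfy $s_i\in S_{i-1}$ for all $i$, and $p\in S_m$. The arguments of $\exp$ in an expression for $p$, taken innermost first, form such a list. Choose a shortest one.

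Suppose $\bk\cdot\bs\in K$ for some nonzero $\bk\in\Z^m$. Then, for some $j$ and some integer $N\geq1$, we have $s_j\in K+\sum_{i<j}\Z\,(s_i/N)$. Replace $s_i$ by $s_i/N$ for all $i<j$. This can only enlarge the rings, and the new $S_{j-1}$ contains $\exp(\pm s_j)$. Hence $s_j$ can be deleted, contrary to minimality.

The substitution maps $L_i$ onto $S_i$, so we can choose preimages $t_i\in L_{i-1}$ of $s_i$ and $P\in L_m$ of $p$. Since $\bk\cdot\bt\in K$ implies $\bk\cdot\bs\in K$, the sequence $\bt$ is a tower.
\end{proof}

\begin{prop}\label{key}
For every tower of length $m$, every non-unit $P\in L_m$ has a zero on the graph $\Gamma$.
\end{prop}

This implies Theorem~\ref{main}. Indeed, take $\bt$, $P$ and $\bs$ from Lemma~\ref{exists}. The point of $\Gamma$ above $\ba$ is $(\ba,\exp(\bs(\ba)))$, and the value of $P$ there is $p(\ba)$. If $p$ has no zero, then $P$ is a unit by the proposition. So $P=\exp(c)\,\y^{\bk}$ for some $c\in K$ and $\bk\in\Z^m$, and $p=\exp(c+\bk\cdot\bs)$.

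\medskip

We prove Proposition~\ref{key} by induction on $m$. The case $m=0$ holds because $K$ is algebraically closed. Let $m\geq1$. If $P=Qy_m^d$ with $Q\in L_{m-1}$, then $Q$ is a non-unit and the induction hypothesis applies.

We may therefore assume that at least two different powers of $y_m$ occur in $P$. As a Laurent polynomial in $y_m$, it then has a nonzero root $\eta$ in the algebraic closure $F$ of $K(\x,y_1,\dots,y_{m-1})$. Put
\[ \bw=(y_1,\dots,y_{m-1},\eta),\qquad\text{so that}\qquad P(\x,\bw)=0. \]
All the $t_i$ lie in $L_{m-1}\subseteq F$. We define $V\subseteq G_m(K)$ to be the locus of $(\bt,\bw)$.

\section{Freeness}\label{secfree}

\begin{defn}
An irreducible subvariety of $G_m(K)$, with coordinates $(\z,\y)$, is \emph{free} if for every nonzero $\bk\in\Z^m$ neither $\bk\cdot\z$ nor $\y^{\bk}$ is constant on it.
\end{defn}

Since $\bt$ is a tower, $V$ is free exactly when $\bw^{\bk}\notin K$ for all nonzero $\bk\in\Z^m$.

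\begin{lemma}\label{notfree}
If $V$ is not free, then $P$ has infinitely many zeros on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\bw^{\bk}\in K$ with $\bk\neq0$. As $y_1,\dots,y_{m-1}$ are indeterminates, $k_m\neq0$, and we may assume that $N=k_m$ is positive. For $i<m$ choose $u_i\in F$ with $u_i^N=y_i$. The element $\beta=\eta\prod_{i<m}u_i^{k_i}$ satisfies $\beta^N=\bw^{\bk}$, so $\beta\in K^*$. The equation $P(\x,\bw)=0$ becomes
\begin{equation}\label{identity}
P\Bigl(\x,\ u_1^N,\dots,u_{m-1}^N,\ \beta\prod_{i<m}u_i^{-k_i}\Bigr)=0 .
\end{equation}
The elements $\x,u_1,\dots,u_{m-1}$ are algebraically independent over $K$, so (\ref{identity}) is an identity of Laurent polynomials.

Let $g=(\bk\cdot\bt)/N$, a nonconstant element of $L_{m-1}$. Let $c$ be any logarithm of $\beta$ different from the constant term of $g$. Then $g-c$ has at least two terms, so it is not a unit. By the induction hypothesis, $g(\ba,\bb)=c$ for some $(\ba,\bb)\in\Gamma$. In (\ref{identity}), substitute $\ba$ for $\x$ and $\exp(t_i(\ba,\bb)/N)$ for $u_i$. Then $u_i^N$ becomes $b_i$, and the last argument becomes
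\[ \exp\Bigl(c-\sum_{i<m}\frac{k_i}{N}\,t_i(\ba,\bb)\Bigr)=\exp(t_m(\ba,\bb))=b_m . \]
Thus $P(\ba,\bb)=0$. There are infinitely many choices of $c$, and they give different points.
\end{proof}

\section{Rotundity of $V$}\label{secrotund}

\begin{defn}
For an integer matrix $C$ with rows $\bar c_1,\dots,\bar c_r\in\Z^m$, let
\[ [C](\z,\y)=(\bar c_1\cdot\z,\dots,\bar c_r\cdot\z,\ \y^{\bar c_1},\dots,\y^{\bar c_r}). \]
An irreducible variety $W\subseteq G_m(K)$ is \emph{rotund} if $\dim[C](W)\geq r$ whenever the rows of $C$ are linearly independent.
\end{defn}

The next lemma holds for every tower and uses nothing about $\eta$.

\begin{lemma}\label{rotund}
$V$ is rotund.
\end{lemma}

\begin{proof}
Let $C$ have $r\geq1$ independent rows, generating the subgroup $\Lambda$ of $\Z^m$. Then $\dim[C](V)$ is the transcendence degree over $K$ of the field
\[ K([C](\bt,\bw))=K(\bh\cdot\bt,\ \bw^{\bh} : \bh\in\Lambda). \]
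By row reduction, there are $\bh_1,\dots,\bh_r\in\Lambda$ whose last nonzero entries are in positions $i_1<\dots<i_r$. For $j<r$ we have $i_j<m$, and so $\bw^{\bh_j}=\y^{\bh_j}$. The field therefore contains the $r$ elements
\[ \bh_1\cdot\bt,\quad \y^{\bh_1},\ \dots,\ \y^{\bh_{r-1}} . \]
The first is a nonconstant element of $L_{i_1-1}$. The monomial $\y^{\bh_j}$ involves $y_{i_j}$, while everything before it in the list lies in $L_{i_j-1}$. So each element is transcendental over the field generated by $K$ and its predecessors.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{key}]
By Lemma~\ref{notfree} we may assume that $V$ is free. The induction hypothesis will not be used again, so we are allowed to lengthen the tower.

If some $x_j$ is not in $K+\sum_i\Q t_i$, replace $\bt$ by the tower $(x_j,\bt)$ and $\bw$ by $(y_0,\bw)$, where $y_0$ is a new indeterminate. The new locus is still free, because $y_0$ is transcendental over $F$. Forgetting $y_0$ is a bijection from the new graph to the old one, and it preserves the values of $P$. After at most $n$ such steps and a renumbering, every $x_j$ lies in $K+\sum_i\Q t_i$, and hence
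\[ K[\bt,\bw^{\pm1}]=K[\x,\bw^{\pm1}]. \]

Now $V$ is irreducible and free, and it is rotund by Lemma~\ref{rotund}. Axiom~\ref{EC} gives infinitely many $K$-algebra homomorphisms $\sigma:K[\x,\bw^{\pm1}]\to K$ with $\sigma(w_i)=\exp(\sigma(t_i))$ for all $i$. Each is determined by the point $(\ba,\bb)=(\sigma(\x),\sigma(\bw))$. Since $t_i$ does not involve $y_m$, we have $\sigma(t_i)=t_i(\ba,\bb)$, so $(\ba,\bb)\in\Gamma$. Finally, $P(\ba,\bb)=\sigma(P(\x,\bw))=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}. The argument also recovers the closing corollary of \cite{Shkop}, which is the case $n=1$ of the following.

\begin{cor}
If $p\in K[\x]^E$ has only finitely many zeros in $K^n$, then $p=q\exp(g)$ for some $q\in K[\x]$ and $g\in K[\x]^E$.
\end{cor}

\begin{proof}
Take $\bt$, $P$ and $\bs$ from Lemma~\ref{exists}. We found infinitely many zeros on $\Gamma$ whenever two different powers of $y_m$ occur in $P$, whether or not $V$ is free. So if $m\geq1$, then $P=Qy_m^d$, where $Q\in L_{m-1}$ again has finitely many zeros. Repeating this gives $P=q\,\y^{\bk}$ with $q\in K[\x]$, and thus $p=q\exp(\bk\cdot\bs)$.
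\end{proof}

\end{document}
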